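\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}

\title[Optimal conditions for pointwise estimates]{Optimal conditions for pointwise estimates of higher order Schr\"odinger propagators with finite rank perturbations}
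\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(-\Delta)^m+\sum_{j=1}^N\alpha_j\jp{\cdot,\vp_j}\vp_j$ on $\R^n$, where $n\ge1$ and $m>1$ is real. We ask when the kernel of $e^{-itH}P_{ac}(H)$ obeys the free bound
\[
|K(t,x,y)|\ls |t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\frac{n(m-1)}{2m-1}}.
\]
For $\alpha_j>0$ we determine exactly which weighted Sobolev and H\"older classes of $\vp_j$ guarantee it, including all endpoints and with no spectral assumption. For example, the class $\jp x^{-\delta}C^s$ does so if and only if $s\ge\frac{n+1}4-m$, $\delta\ge m+\frac n2$ and $\delta>n+1$. For couplings of arbitrary sign and rapidly decreasing $\vp_j$ of this smoothness, we show that the bound is equivalent to three explicit conditions on the solutions of $H\psi=0$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

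\subsection{Background and motivation}\

Fix a real number $m>1$ and a dimension $n\ge1$. We study the equation $i\partial_tu=Hu$ on $\R\times\R^n$, where
\begin{equation}\label{H}
H=H_0+\sum_{j=1}^N\alpha_j\jp{\cdot,\vp_j}\vp_j,\qquad H_0=(-\Delta)^m,\qquad \alpha_j\in\R\setminus\{0\}.
\end{equation}
The $\vp_j$ belong to the Sobolev space $\cH^{-m}$, and the sum is a form sum. Let $K(t,x,y)$ be the kernel of $e^{-itH}P_{ac}(H)$. In the absence of the perturbation one has (see \cite{Mi})
\begin{equation}\label{PW}
|K(t,x,y)|\ls |t|^{-\frac n{2m}}\big(1+|t|^{-\frac1{2m}}|x-y|\big)^{-\frac{n(m-1)}{2m-1}},\qquad t\ne0.
\end{equation}

For the Laplacian, decay estimates under finite rank perturbations go back to Nier and Soffer \cite{NS}. Cheng, Huang and Zheng \cite{CHZ} obtained the $L^1-L^\infty$ estimate in all dimensions, and Cheng, Huang, Soffer and Wu \cite{CHSW} treated the wave operators.

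The work closest to ours is that of Chen, Cheng and Huang \cite{CCH}. They proved \eqref{PW} for integers $m\ge2$ and positive couplings under three hypotheses. The first is $|\vp_j|\ls\jp x^{-\delta}$, with $\delta>n+\frac32$ if $n\ge2m$ and $\delta>2m+1$ if $n<2m$. The second, for $n\ge4m$, is the same decay for $[\frac{n+5}4]-m$ derivatives. The third is a uniform lower bound on the perturbation determinant, which excludes embedded eigenvalues.

{\bf Aim and motivation.} We want to know what \eqref{PW} really requires. We remove the spectral hypothesis and find the exact decay and smoothness thresholds. We then allow negative couplings, which can create resonances and eigenvalues at zero, and decide which of these destroy the estimate.

\subsection{Optimal decay and smoothness}\

Write $L^p_\sigma=\jp x^{-\sigma}L^p$, $\cH^s_\sigma=\jp x^{-\sigma}\cH^s$ and $C^s_\delta=\jp x^{-\delta}C^s$, where $C^s$ is the space of bounded H\"older functions of order $s$ and $C^0$ means $L^\infty$. Fix a radial $\eta\in C_c^\infty(\{|\xi|<2\})$ with $0\le\eta\le1$ and $\eta=1$ for $|\xi|\le1$. Put $P_1=\eta(D)$ and $P_\mu=\eta(D/\mu)-\eta(2D/\mu)$ for $\mu=2,4,8,\dots$. The critical smoothness, which may be negative, is
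\[
s_*=\frac{n+1}4-m.
\]

\begin{assumption}\label{A}
There is $\sigma>\frac n2$ such that each $\vp=\vp_j$ has the following properties.

\emph{(i)} The sequence $\mu^{s_*}\|P_\mu\vp\|_{L^2_\sigma}$ is bounded. If $n=1$, it tends to zero.

\emph{(ii)} $\|P_1\vp\|_{L^2(|x|>R)}\ls R^{-m}$ for $R>0$.

\emph{(iii)} $(H_0+1)^{-1}\vp\in L^\infty_\nu$ for some $\nu>\frac n2$.
\end{assumption}

Condition (i) implies (ii) if $\sigma\ge m$, and it implies (iii) if $n<4m+1$; see the proof of \eqref{far}.

Let $\Phi c=\sum c_j\vp_j$ for $c\in\CC^N$, so that $\Phi^*u=(\jp{u,\vp_j})_j$, and let $A=\operatorname{diag}(\alpha_j)$. With $R_0(z)=(H_0-z)^{-1}$, set
\[
M(z)=A^{-1}+\Phi^*R_0(z)\Phi,\qquad M^\pm(\la)=M(\la^{2m}\pm i0).
\]
The spectral hypothesis of \cite{CCH} is a uniform version of the condition
\begin{equation}\label{S}
M^+(\la)\text{ exists and is invertible for every }\la>0.\tag{S}
\end{equation}
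We call zero \emph{regular} if the Hermitian form $\jp{A^{-1}c,c}+\|H_0^{-1/2}\Phi c\|_2^2$ is nondegenerate on
\[
Z=\{c\in\CC^N:|\xi|^{-m}\widehat{\Phi c}\in L^2\}.
\]
This is automatic when all $\alpha_j>0$.

\begin{theorem}\label{T1}
Let Assumption \ref{A} hold, and suppose that all $\alpha_j>0$ or, more generally, that zero is regular. If $\sigma>\frac n2+1$, then \eqref{PW} holds. If \eqref{S} is satisfied, then $\sigma>\frac n2$ suffices.
\end{theorem}

None of the exponents can be lowered.

\begin{theorem}\label{T2}
Let $X=\cH^s_\sigma$ with $s\ge-m$, $\sigma\ge0$, or $X=C^s_\delta$ with $s\ge0$, $\delta>\frac n2$. Then \eqref{PW} holds for every operator \eqref{H} with $\alpha_j>0$ and $\vp_j\in X$ if and only if
\begin{align*}
&s\ge s_*,\quad s>\tfrac n2-2m,\quad \sigma\ge m,\quad \sigma>\tfrac n2+1&&\text{when }X=\cH^s_\sigma,\\
&s\ge s_*,\quad \delta\ge m+\tfrac n2,\quad \delta>n+1&&\text{when }X=C^s_\delta.
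\end{align*}
Within the class of operators satisfying \eqref{S}, the same is true with the last condition in each line replaced by $\sigma>\frac n2$ and $\delta>n$, respectively.
\end{theorem}

Thus the decay required in \cite{CCH} is lowered in every dimension, even with embedded eigenvalues present. Smoothness is indeed necessary when $n>4m-1$, but only $s_*<[\frac{n+5}4]-m$ derivatives are needed. When $n<4m-1$, the $\vp_j$ may be distributions. All counterexamples have rank one. The thresholds concern \eqref{PW}; the weaker $L^1-L^\infty$ estimate can survive below them (Remark \ref{R-disp}).

We outline the proof. As in \cite{NS,CHZ,CCH}, we start from Stone's formula and the Aronszajn--Krein formula. We then work on one dyadic energy interval at a time and use weighted norms of the Fourier transform in the spectral parameter, in the spirit of \cite{BG}. Embedded eigenvalues are moved to the negative axis by a second finite rank perturbation, which leaves the continuous part of $H$ unchanged. At low energy we rescale and use compactness in place of resolvent expansions; this is what reaches the scale invariant condition (ii). The ordering of a basis by vanishing moments and the Gram matrix argument in Section \ref{s-low} are taken from \cite{CCH,CHHZ}. The focusing spherical waves in Section \ref{s-sharp} are inspired by the counterexamples for potentials in \cite{GV,EGG}.

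\subsection{Couplings of arbitrary sign and $L^p-L^q$ estimates}\

Now let the $\vp_j$ be bounded and rapidly decreasing. Denote by $\cN$ the space of continuous functions $\psi$ such that $|\psi(x)|\ls\log(2+|x|)$ and $H\psi=0$. The equation means that $\jp{\psi,Hg}=0$ for all $g\in\mathcal S$, which makes sense because $|H_0g|\ls\jp x^{-n-2m}$. Consider the following conditions.
\begin{itemize}
\item[(Z1)] Every $\psi\in\cN$ that tends to $0$ at infinity is $O(|x|^{-n})$.
\item[(Z2)] If some $\psi\in\cN$ tends to $1$ at infinity, then all elements of $\cN$ are bounded.
\item[(Z3)] If $\psi_1\in\cN$ is bounded and $\psi_2\in\cN$ tends to $0$, then $\sup_R\big|\int_{|x|<R}\psi_1\overline{\psi_2}\,dx\big|<\infty$.
\end{itemize}

\begin{theorem}\label{T3}
Let $\alpha_j\in\R\setminus\{0\}$ be arbitrary. Suppose that the $\vp_j$ lie in $L^\infty_\delta$ for every $\delta$ and satisfy Assumption \ref{A}\,\emph{(i)} with some $\sigma>\frac n2+1$; the latter is automatic if $n\le4m-1$. The following are equivalent.

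\emph{(a)} The pointwise estimate \eqref{PW} holds.

\emph{(b)} $\|e^{-itH}P_{ac}(H)\|_{L^1-L^\infty}\ls|t|^{-n/2m}$ for $t\ne0$.

\emph{(c)} $\|e^{-tH}P_{ac}(H)\|_{L^1-L^\infty}\ls t^{-n/2m}$ for $t>0$.

\emph{(d)} Conditions \emph{(Z1)}, \emph{(Z2)} and \emph{(Z3)} hold.
\end{theorem}

If $n>2m$, or if $m$ is an integer and $n$ is odd, then (d) reduces to (Z1). If $m$ is an integer and $n=1$, then (d) always holds. For $m=n=2$, neither (Z2) nor (Z3) can be omitted. These facts are verified in Remark \ref{R-Z}. We do not optimize the decay of the $\vp_j$ in Theorem \ref{T3}.

Related results are known for multiplicative potentials. For $-\Delta+V$, zero energy eigenfunctions with enough decay do not affect the dispersive rate \cite{Go,GG}. For $(-\Delta)^m+V$ in odd dimensions $n<4m$, pointwise upper bounds for every resonance type are proved in \cite{CHHZ}. For $\Delta^2+V$ in the plane, Wan and Yao \cite{WY} treat all resonance types and obtain bounds with a logarithmic loss for some of them.

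As in \cite{CCH}, the kernel bound gives estimates off the duality line. Put $\tau_m=\frac{2m-1}{m-1}$.

\begin{corollary}\label{C}
Assume the hypotheses of Theorem \ref{T1}, or those of Theorem \ref{T3} together with \emph{(d)}. Let $(\frac1p,\frac1q)$ lie in the closed quadrilateral with vertices $(\frac12,\frac12)$, $(1,\frac1{\tau_m})$, $(1,0)$, $(\frac1{\tau_m'},0)$, with the second and fourth vertices removed. Then
\[
\|e^{-itH}P_{ac}(H)\|_{L^p-L^q}\ls|t|^{-\frac n{2m}(\frac1p-\frac1q)}.
\]
\end{corollary}

\subsection{Notation}\

The Fourier transform is unitary, $\jp{f,g}=\int f\bar g$, and $\Sp$ is the unit sphere. Implicit constants may depend on $H$, but not on $t,x,y$ or the frequency scale $\La$. Kernel bounds hold almost everywhere. Under Assumption \ref{A} we take the exponent $\nu>\frac n2$ so close to $\frac n2$ that
\[
\nu<\tfrac{n+1}2,\qquad \nu\le\sigma,\qquad \nu<m\ \text{ if }n<2m,\qquad \nu\le\sigma-1\ \text{ if }\sigma>\tfrac n2+1.
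\]
We use freely the weighted Bernstein inequality $\|P_\mu f\|_{L^\infty_\nu}\ls\mu^{n/2}\|P_\mu f\|_{L^2_\nu}$ and the equivalence $\|f\|_{\cH^s_\sigma}^2\sim\sum_\mu\mu^{2s}\|P_\mu f\|^2_{L^2_\sigma}$; see \cite[Section 4.2]{ET}.

Section \ref{s-pre} contains the preliminaries. Theorem \ref{T1} is proved in Sections \ref{s-high} and \ref{s-low}, Theorem \ref{T2} in Section \ref{s-sharp}, Theorem \ref{T3} in Section \ref{s-zero}, and Corollary \ref{C} in Section \ref{s-cor}.

\section{Preliminaries}\label{s-pre}

\subsection{Spectral representation}\

Put $G=M^{-1}$, $G^\pm=(M^\pm)^{-1}$ and $R_0^\pm(\la)=R_0(\la^{2m}\pm i0)$. Off the spectrum of $H$ we have the Aronszajn--Krein formulas
\begin{equation}\label{AK}
(H-z)^{-1}=R_0(z)-R_0(z)\Phi G(z)\Phi^*R_0(z),\qquad G(z)=A-A\Phi^*(H-z)^{-1}\Phi A.
\end{equation}
By Assumption \ref{A}(i), the $\hat\vp_j$ are locally H\"older continuous. Hence $M(z)$ is continuous up to the positive axis from either side, and $M^-=(M^+)^*$. The spectrum of $H$ is purely absolutely continuous on any interval where $M^+$ is invertible.

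Let $I=[\frac13,3]$ and $\chi(\la)=\eta(\la)-\eta(2\la)$. Define $\chi_\La(E)=\chi(E^{1/2m}/\La)$ for $E>0$, and $\chi_\La(E)=0$ otherwise. Let $K_\La$ be the kernel of $e^{-itH}\chi_\La(H)P_{ac}(H)$, and $K^0_\La$ its free counterpart. If $M^+$ is invertible on $\La I$, Stone's formula gives
\begin{equation}\label{stone}
K_\La-K^0_\La=-\frac m{\pi i}\int_0^\infty e^{-it\la^{2m}}\chi(\la/\La)\sum_\pm\pm\big[R_0^\pm\Phi G^\pm\Phi^*R_0^\pm\big](\la;x,y)\,\la^{2m-1}d\la .
\end{equation}
Our goal is the estimate
\begin{equation}\label{dy}
|K_\La(t,x,y)|\ls\La^n\big(1+|t|\La^{2m}+\La|x-y|\big)^{-n/2},\qquad\La>0.
\end{equation}
It holds for $K_\La^0$ by stationary phase.

To see that \eqref{dy} implies \eqref{PW}, sum over dyadic $\La$. By scaling we may take $|t|=1$. Put $r=|x-y|$ and $\La_*=(1+r)^{1/(2m-1)}$. The terms with $\La\ge\La_*$ are at most $\La^{-n(m-1)}$. Those with $\La<\La_*$ are at most $\La^n$ if $r\le1$, and at most $\La^{n/2}r^{-n/2}$ if $r>1$. Since $m>1$, all these series are geometric, and their sum is $O(\La_*^{-n(m-1)})$. This is \eqref{PW}.

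\subsection{Resolvent decomposition}\

The three lemmas of this section are proved in Appendix \ref{appA}.

\begin{lemma}\label{L-mult}
Let $q\in C^\infty(\R^n\setminus0)$. Suppose that for some constants $q_0,q_\infty$ and all $\beta$ one has $|\partial^\beta(q-q_0)|\ls|\xi|^{1-|\beta|}$ for $|\xi|\le1$ and $|\partial^\beta(q-q_\infty)|\ls|\xi|^{-1-|\beta|}$ for $|\xi|\ge1$. Then $q(D/\La)$ is bounded on $L^1$ and on $L^\infty_\nu$, uniformly in $\La>0$.
\end{lemma}

Fix a real $\theta\in C_c^\infty((\frac15,5))$ equal to $1$ on $[\frac14,4]$, and put $\Theta=\theta(|D|/\La)$. For $\la\in\La I$ write
\begin{equation}\label{split}
R_0^\pm(\la)=S^\pm(\la)+Q(\la),\qquad S^\pm(\la)=\frac{\Theta\,(|D|-\la\mp i0)^{-1}\,\Theta}{2m\la^{2m-1}}.
\end{equation}
The singularities cancel in $Q$, which is symmetric and independent of the sign.

For $\rho\in\R$ and $h(\la)=\int e^{i\la r}\tilde h(r)\,dr$ define
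\[
\|h\|_{(\rho)}=\|\jp r^{\frac{n-1}2}\tilde h\|_{L^1}+\|\jp{r-\rho}^\nu\tilde h\|_{L^2}.
\]
For a function on an interval, we take the infimum over its extensions. The second term is comparable to $\|e^{-i\la\rho}h\|_{\cH^\nu}$. Since $\nu>\frac n2\ge\frac12$, we have
\begin{equation}\label{alg}
\|h_1h_2\|_{(\rho_1+\rho_2)}\ls\|h_1\|_{(\rho_1)}\|h_2\|_{(\rho_2)},\qquad\|\bar h\|_{(\rho)}=\|h\|_{(-\rho)},\qquad\|h\|_{(0)}\sim\|h\|_{\cH^\nu}.
\end{equation}
We also recall that a family of matrices which is bounded in $\cH^\nu(I)$, with determinants bounded away from zero, has inverses bounded in $\cH^\nu(I)$.

\begin{lemma}\label{L-res}
Fix $\La_0>0$. For $\La\ge\La_0$, with the norms on the left taken in $\la\in\La I$,
\begin{align}
\|S^\pm f(x)\|_{(\pm|x|)}&\ls\La^{2s_*}\|\Theta f\|_{L^2_\nu},\label{Sx}\\
\|Qf(x)\|_{(\pm|x|)}&\ls\La^{1/2}\|(H_0+\La^{2m})^{-1}f\|_{L^\infty_\nu},\label{Qx}\\
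\|\jp{S^\pm f,g}\|_{\cH^{\nu'}}&\ls\La^{1-2m}\|\Theta f\|_{L^2_{\nu'}}\|\Theta g\|_{L^2_{\nu'}}\qquad(\nu'>\tfrac12),\label{Sb}\\
\|\jp{Qf,g}\|_{\cH^\nu}&\ls\La^{1/2}\|(H_0+\La^{2m})^{-1/2}f\|_2\,\|(H_0+\La^{2m})^{-1/2}g\|_2.\label{Qb}
\end{align}
\end{lemma}

\subsection{An estimate for oscillatory integrals}\

\begin{lemma}\label{L-osc}
Fix $\La_0>0$. For $\La\ge\La_0$ and $t,\rho\in\R$,
\[
\Big|\int_0^\infty e^{-it\la^{2m}}\chi(\la/\La)h(\la)\la^{2m-1}d\la\Big|\ls\La^{2m-\frac12}\big(1+|t|\La^{2m-1}+|\rho|\big)^{-n/2}\|h\|_{(\rho)}.
\]
\end{lemma}

\section{Proof of Theorem \ref{T1}: High energy estimate}\label{s-high}

In this section we use only parts (i) and (iii) of Assumption \ref{A}.

\subsection{The estimate under (S)}\

\begin{proposition}\label{P-high}
The matrix $M^+(\la)$ is invertible for large $\la$. If \eqref{S} holds, then for every $\La_0>0$ the estimate \eqref{dy} holds uniformly for $\La\ge\La_0$.
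\end{proposition}

\begin{proof}
By (i), $\|\Theta\vp_j\|_{L^2_\nu}\ls\La^{-s_*}$. So the right side of \eqref{Sb}, with $f=\vp_j$ and $g=\vp_i$, is $O(\La^{(1-n)/2})$, and it is $o(1)$ also for $n=1$. Since $s_*\ge\frac12-m$, we have $\vp_j\in\cH^{1/3-m}$, and the right side of \eqref{Qb} is $O(\La^{1/2-2/3})$. Therefore
\begin{equation}\label{Minf}
\|M^\pm-A^{-1}\|_{\cH^\nu(\La I)}\to0\qquad(\La\to\infty).
\end{equation}
This proves the first assertion. Under \eqref{S} we get $\|G^\pm-A\|_{\cH^\nu(\La I)}\ls1$ for $\La\ge\La_0$, by a Neumann series for large $\La$ and by compactness for the remaining $\La$.

Next we claim that
\begin{equation}\label{far}
\|(H_0+\La^{2m})^{-1}\vp_j\|_{L^\infty_\nu}\ls\La^{s_*-1/2}.
\end{equation}
If $s_*\ge\frac12$, this follows from (iii), because $(H_0+1)(H_0+\La^{2m})^{-1}$ is uniformly bounded on $L^\infty_\nu$ by Lemma \ref{L-mult}. If $s_*<\frac12$, that is, if $n<4m+1$, then Lemma \ref{L-mult}, Bernstein's inequality and (i) bound the left side by $\sum_\mu(\mu+\La)^{-2m}\mu^{n/2-s_*}$. As $\frac n2-s_*=2m+s_*-\frac12\in(0,2m)$, this gives \eqref{far}.

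Now \eqref{Sx} and \eqref{Qx} yield $\|R_0^\pm\vp_j(x)\|_{(\pm|x|)}\ls\La^{s_*}$. The kernel in \eqref{stone} is
\[
\sum_{i,j}G^\pm_{ij}(\la)\,R_0^\pm(\la)\vp_i(x)\,\overline{R_0^\mp(\la)\vp_j(y)}.
\]
By \eqref{alg}, its norm with index $\rho=\pm(|x|+|y|)$ is $O(\La^{2s_*})$. Lemma \ref{L-osc} gives
\begin{equation}\label{hi}
|K_\La-K^0_\La|\ls\La^{n/2}\big(1+|t|\La^{2m-1}+|x|+|y|\big)^{-n/2},
\end{equation}
which implies \eqref{dy}.
\end{proof}

\subsection{Embedded eigenvalues}\

\begin{proposition}\label{P-emb}
Suppose that $\sigma>\frac n2+1$ and that $M^+(\la)$ is invertible for small $\la>0$. Then $H$ has finitely many positive eigenvalues, counted with multiplicity, and no singular continuous spectrum. For every $\La_0>0$, \eqref{dy} holds uniformly for $\La\ge\La_0$.
\end{proposition}

\begin{proof}
We use Agmon's division theorem \cite[Theorem 3.2]{Ag}: if $F\in\cH^r(\R^n)$, $r>\frac12$, vanishes on the sphere $|\xi|=\la$, then $\|F/(|\xi|^2-\la^2)\|_{\cH^{r-1}}\ls\|F\|_{\cH^r}$, locally uniformly in $\la>0$.

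By the hypothesis and Proposition \ref{P-high}, the positive eigenvalues lie in a compact subset of $(0,\infty)$. Let $H\psi=E\psi$ with $E>0$ and $\|\psi\|_2=1$, and put $c=A\Phi^*\psi$. Then $|c|\ls\|\psi\|_{\cH^m}\ls1$ and $(|\xi|^{2m}-E)\hat\psi=-\widehat{\Phi c}$. Since $\hat\psi\in L^2$, the continuous function $\widehat{\Phi c}$ vanishes on $|\xi|^{2m}=E$. Apply Agmon's theorem near this sphere. Away from it, $(|\xi|^{2m}-E)^{-1}$ belongs locally to the algebra $\cH^\nu$ and is a symbol of order $-2m$ at infinity. We obtain
\[
\|P_\mu\psi\|_{L^2_\nu}\ls\mu^{-2m-s_*}.
\]
So the normalized eigenfunctions form a precompact set in $L^2$, and they span a space of finite dimension. Let $\psi_k$ be an orthonormal basis of it with $H\psi_k=E_k\psi_k$. The $\psi_k$ satisfy (i) with $\nu$ in place of $\sigma$. They also satisfy (iii), by Bernstein's inequality at low frequency and Lemma \ref{L-mult} at high frequency.

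Choose $E_*>0$ larger than all $E_k$ and set
\[
H'=H-E_*\sum_k\jp{\cdot,\psi_k}\psi_k.
\]
This is again of the form \eqref{H}. We claim that it satisfies \eqref{S}. Let $(c,c')$ be a null vector of its matrix at $\la>0$, and put $E=\la^{2m}$ and $f=\Phi c+\sum c_k'\psi_k$. Then $\operatorname{Im}\jp{R_0^+(\la)f,f}=0$, so $\hat f=0$ on $|\xi|=\la$. Since $\hat f$ is locally H\"older continuous, $u=-R_0^+(\la)f$ has the locally integrable Fourier transform $-\hat f/(|\xi|^{2m}-E)$. The null vector equations read
\[
c=A\Phi^*u,\qquad c_k'=-E_*\jp{u,\psi_k}.
\]
All pairings here and in the next formula are absolutely convergent integrals in $\xi$. The equations for $u$ and $\psi_k$ give
\[
-\jp{\Phi c,\psi_k}-c_k'=\jp{u,(H_0-E)\psi_k}=(E_k-E)\jp{u,\psi_k}-\jp{\Phi c,\psi_k}.
\]
Thus $(E_k-E_*-E)\jp{u,\psi_k}=0$, so $\jp{u,\psi_k}=0$ and $c'=0$. Now $f=\Phi c$, and Agmon's theorem gives $u\in\cH^m$. Hence $Hu=Eu$, while $u$ is orthogonal to all $\psi_k$. It follows that $u=0$ and $c=0$, which proves the claim.

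The positive spectrum of $H'$ is therefore purely absolutely continuous, and
\[
e^{-itH}\chi_\La(H)P_{ac}(H)=e^{-itH'}\chi_\La(H').
\]
It remains to apply Proposition \ref{P-high} to $H'$.
\end{proof}

\section{Proof of Theorem \ref{T1}: Low energy estimate}\label{s-low}

Theorem \ref{T1} follows from Propositions \ref{P-high} and \ref{P-emb} and the next result.

\begin{proposition}\label{P-low}
Let Assumption \ref{A} hold and let zero be regular. Then $M^+(\la)$ is invertible for small $\la>0$, and \eqref{dy} holds uniformly for small $\La$.
\end{proposition}

\subsection{Rescaling}\

Define $\Psi=\Psi_\La$ by
\[
(\Psi c)(x)=\La^{-m-n/2}(\Phi c)(x/\La),\qquad\text{that is,}\qquad\widehat{\Psi c}(\xi)=\La^{n/2-m}\widehat{\Phi c}(\La\xi).
\]
A unitary dilation carries $\La^{-2m}H$ to $H_0+\Psi A\Psi^*$, whose matrix at $\la$ is $M^\pm(\La\la)$. It turns \eqref{dy} into the same estimate at scale $1$. Whenever $\Psi$ is used, the operators $\Theta,S^\pm,Q$ are those of scale $1$. Put
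\[
T^\pm(\la)=\Psi G^\pm(\La\la)\Psi^*,\qquad\mathbf a(f)=\|\Theta f\|_{L^2_\nu},\qquad\mathbf b(f)=\|(H_0+1)^{-1}f\|_{L^\infty_\nu},
\]
and note that
\begin{equation}\label{resc}
(H_0+1)^{-1}\Psi c\,(x)=\La^{m-n/2}\big[(H_0+\La^{2m})^{-1}\Phi c\big](x/\La).
\end{equation}

\begin{lemma}\label{L-crit}
Suppose that $M^+$ is invertible on $\La I$ and that, for each sign,
\[
T^\pm(\la)\Theta=\sum_l\Gamma_l(\la)\jp{\Theta\,\cdot\,,g_l}f_l,\qquad\la\in I.
\]
Suppose that the number of terms and all $\|\Gamma_l\|_{\cH^\nu(I)}$, $\mathbf a(g_l)$, $\mathbf a(f_l)$, $\mathbf b(f_l)$ are at most $C_0$. Then \eqref{dy} holds with a constant that depends on $C_0$ but not on $\La$.
\end{lemma}

\begin{proof}
We have $(T^\pm)^*=T^\mp$. The identity $G^+-G^-=G^+(M^--M^+)G^-$ gives $T^+-T^-=-T^+(S^+-S^-)T^-$. Hence
\[
\sum_\pm\pm R_0^\pm T^\pm R_0^\pm=\sum_\pm\pm\big(R_0^\pm T^\pm S^\pm+S^\pm T^\pm Q\big)-QT^+(S^+-S^-)T^-Q.
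\]
On the right, every $T^\pm$ stands next to a factor $\Theta$. Inserting the hypothesis or its adjoint, we find that the kernel is a sum of terms
\[
\Gamma\,R_0^\pm f(x)\,\overline{S^\mp g(y)},\qquad\bar\Gamma\,S^\pm g(x)\,\overline{Qf(y)},\qquad\Gamma\bar\Gamma'\jp{S^\pm g',g}\,Qf(x)\,\overline{Qf'(y)},
\]
where $(\Gamma,f,g)$ and $(\Gamma',f',g')$ are among the given triples. By Lemma \ref{L-res} and \eqref{alg}, each term has bounded norm for one of the indices $\rho=\pm(|x|+|y|)$. Apply Lemma \ref{L-osc} at scale $1$.
\end{proof}

\subsection{The proof of Proposition \ref{P-low}}\

Write $\jp{f,g}_-=\jp{(H_0+1)^{-1}f,g}$. Then $\|\Psi c\|_-=\|(H_0+\La^{2m})^{-1/2}\Phi c\|_2$, which increases as $\La\downarrow0$. By (ii), $\widehat{\Phi c}$ is $C^k$ near the origin for every integer $0\le k<m-\frac n2$. Let
\[
Z_0=\{c:\partial^\beta\widehat{\Phi c}(0)=0\text{ for }|\beta|<m-\tfrac n2\}.
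\]
Then $Z\subset Z_0$, and we write $Z_0=Z\oplus Z'$.

\smallskip\noindent{\bf Step 1: An adapted basis.}
We choose a basis $c^{(i)}$ of $\CC^N$, depending on $\La$, with vectors of three types.

\emph{Type 1.} By elimination, a complement of $Z_0$ has a basis $y_i$ such that the lowest order Taylor terms $p_i$ of the $\widehat{\Phi y_i}$ are linearly independent. Their degrees satisfy $k_i<m-\frac n2$. Take $c^{(i)}=\La^{m-n/2-k_i}y_i$.

\emph{Type 2.} Take a basis of $Z'$ that is orthonormal for $\|\Psi\cdot\|_-$. By Dini's theorem, $\|\Psi c\|_-\to\infty$ uniformly on the unit sphere of $Z'$. So these vectors tend to $0$.

\emph{Type 3.} Take a fixed basis of $Z$.

Put $f_i=\Psi c^{(i)}$. For type 1 we have $\hat f_i(\xi)=\La^{-k_i}\widehat{\Phi y_i}(\La\xi)$, and $f_i\to\check p_i$ strongly in $\cH^{-m}$. Indeed, dominated convergence applies on $|\xi|\le1/\La$, and the remaining region contributes $O(\La^{2m-n-2k_i})$ to $\|f_i\|_-^2$. Thus all $c^{(i)}$ and all $\|f_i\|_-$ are bounded.

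Write $f_i=f_i'+f_i''$ with $f_i'=\eta(\La D)f_i$. Rescaling (ii) gives
\begin{equation}\label{tail}
\|f_i'\|_{L^2(|x|>r)}\ls r^{-m}|c^{(i)}|,\qquad r>0.
\end{equation}
Hence $f_i'$ is bounded in $\cH^{-m}_{\sigma'}$ for every $\sigma'<m$. If $n\ge2m$, then $\nu>m$ and (i) gives $\||x|^\nu f_i'\|_2\ls\La^{\nu-m}\le1$. So in all dimensions
\begin{equation}\label{fb}
\|f_i'\|_{\cH^{-m}_\nu}\ls1.
\end{equation}
On any fixed ball, $\hat f_i=\hat f_i'$ for small $\La$. These functions are therefore bounded there in $\cH^\nu$ and in $\cH^{\sigma'}$, $\sigma'<m$.

For types 2 and 3 we claim that $f_i\to0$ weakly. For type 3 this holds because the integral of $|\xi|^{-2m}|\hat f_i|^2$ over $|\xi|<R$ equals that of $|\xi|^{-2m}|\widehat{\Phi c^{(i)}}|^2$ over $|\xi|<R\La$. For type 2, \eqref{tail} shows that any weak limit is supported at the origin. As it lies in $\cH^{-m}$, its Fourier transform is a polynomial of degree less than $m-\frac n2$, or zero. The $\hat f_i$ are precompact in $C^k_{\rm loc}$ for $k<m-\frac n2$, and $c^{(i)}\in Z_0$. So this polynomial vanishes.

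\smallskip\noindent{\bf Step 2: The limit matrix.}
Consider
\[
\widetilde M^\pm_{ij}(\la)=\jp{M^\pm(\La\la)c^{(j)},c^{(i)}}=\jp{A^{-1}c^{(j)},c^{(i)}}+\jp{f_j,f_i}_-+\jp{(R_0^\pm(\la)-(H_0+1)^{-1})f_j,f_i}.
\]
By \eqref{Sb}, \eqref{Qb} and \eqref{fb}, this matrix is bounded in $\cH^\nu(I)$. In the last term we may pass to the weak limits of the $f_i$, uniformly on $I$. For the part $S^\pm$, use \eqref{Sb} with $\frac12<\nu'<\nu$ and Rellich's theorem. For the rest, use that $Q-(H_0+1)^{-1}$ has symbol $O(\jp\xi^{-4m})$.

If $i$ and $j$ have different types, then $\jp{f_j,f_i}_-\to0$. When one of them has type 1, this is a pairing of a strongly convergent family with a weakly null one. Otherwise, note that $(H_0+\La^{2m})^{-1/2}\Phi c^{(i)}$ converges strongly in $L^2$ for type 3. For type 2 it is bounded and its Fourier transform tends to $0$ away from the origin, so it tends weakly to $0$.

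Thus $\widetilde M^\pm(\la)$ converges, uniformly on $I$, to a block diagonal matrix. The second block is the identity. The third is invertible because zero is regular. The first is the value at $z=\la^{2m}\pm i0$ of
\[
\int\frac{p_j\bar p_i}{|\xi|^{2m}-z}\,d\xi=(-z)^{\frac{k_i+k_j+n-2m}{2m}}\int\frac{p_j\bar p_i}{|\xi|^{2m}+1}\,d\xi .
\]
This is a nonsingular Gram matrix multiplied on both sides by invertible diagonal matrices. Consequently, for small $\La$, the inverse $\Gamma^\pm=(\widetilde M^\pm)^{-1}$ exists and is bounded in $\cH^\nu(I)$, and
\begin{equation}\label{Trep}
T^\pm(\la)=\sum_{i,j}\Gamma^\pm_{ij}(\la)\jp{\cdot,f_j}f_i.
\end{equation}

\smallskip\noindent{\bf Step 3: The size of the $f_i$.}
Put $\ell=\log(1/\La)$. Let $\kappa=1$, $\ell^{1/2}$ or $\La^{m-n/2}$ according as $n<2m$, $n=2m$ or $n>2m$. We claim that
\begin{equation}\label{ab}
\mathbf a(f_i)\ls\kappa^{-1},\qquad\mathbf b(f_i)\ls\kappa.
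\end{equation}
The Bernstein and Cauchy--Schwarz inequalities give
\[
\mathbf b(f_i')\ls\sum_{1\le\mu\le4/\La}\mu^{n/2-2m}\|P_\mu f_i'\|_{L^2_\nu}\ls\kappa\|f_i'\|_{\cH^{-m}_\nu}\ls\kappa.
\]
By Lemma \ref{L-mult}, $(1-P_1)(H_0+1)(H_0+\La^{2m})^{-1}$ is uniformly bounded on $L^\infty_\nu$. So \eqref{resc} and (iii) give $\mathbf b(f_i'')\ls\La^{m-n/2}\ls\kappa$.

For $n<2m$, the bound on $\mathbf a(f_i)$ follows from \eqref{fb}. For $n\ge2m$, let $F$ be the Fourier transform of $P_1\Phi c^{(i)}$, which is bounded in $\cH^\nu\subset C^{\nu-n/2}$. Both the supremum of $F(\La\cdot)-F(0)$ on a fixed ball and its homogeneous $\cH^\nu$ seminorm are $O(\La^{\nu-n/2})$. Therefore
\[
\mathbf a(f_i)\ls\La^{n/2-m}\big(|F(0)|+\La^{\nu-n/2}\big).
\]
This suffices if $n>2m$. If $n=2m$, the bound $\int_{|\xi|<1}|F|^2(|\xi|^n+\La^n)^{-1}d\xi\le\|f_i\|_-^2\ls1$ and the H\"older continuity of $F$ give $|F(0)|\ls\ell^{-1/2}$. This proves \eqref{ab}.

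Finally, write $\jp{\cdot,f_j}f_i=\jp{\cdot,\kappa f_j}\kappa^{-1}f_i$ in \eqref{Trep} and apply Lemma \ref{L-crit}.\qed

\section{Proof of Theorem \ref{T2}}\label{s-sharp}

The conditions are sufficient by Theorem \ref{T1}. Indeed, for $X=\cH^s_\sigma$, parts (i), (ii), (iii) of Assumption \ref{A} follow from $s\ge s_*$, from $\sigma\ge m$, and from the Sobolev embedding, respectively. For $X=C^s_\delta$ we have $\|P_\mu\vp\|_{L^\infty_\delta}\ls\mu^{-s}$. This gives (i) for every $\sigma<\delta-\frac n2$, and (ii) when $\delta\ge m+\frac n2$. Part (iii) follows from Lemma \ref{L-mult}.

For necessity, let $H=H_0+\jp{\cdot,\vp}\vp$, $F(z)=\jp{R_0(z)\vp,\vp}$ and $F^+(\la)=F(\la^{2m}+i0)$.

\subsection{A necessary condition}\

\begin{lemma}
If $\vp\in\cH^{-m}$ and \eqref{PW} holds, then for every $f\in L^1\cap\cH^m$ and almost every $\xi$,
\begin{equation}\label{nec}
|\hat\vp(\xi)|\,\big|\jp{R_0^+(|\xi|)f,\vp}\big|\ls|1+F^+(|\xi|)|\,\|f\|_1.
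\end{equation}
\end{lemma}

\begin{proof}
The resolvent difference has rank one, so the wave operators exist and are complete \cite[Theorem XI.9]{RS}. Thus $e^{itH_0}e^{-itH}P_{ac}f$ has a strong limit $g$ as $t\to+\infty$, and $e^{itH_0}e^{-itH}f\to g$ weakly.

First let $f\in C_c^\infty$. Put $v(\xi)=\nabla|\xi|^{2m}$, and let $B$ be a closed ball in $\R^n\setminus0$. Stationary phase for the free evolution and \eqref{PW} give
\[
\int_B|\hat g|^2d\xi=\lim_{t\to\infty}\int_{x/t\in v(B)}|e^{-itH}P_{ac}f|^2dx\ls\|f\|_1^2\int_{v(B)}|w|^{-\frac{2n(m-1)}{2m-1}}dw=C|B|\,\|f\|_1^2.
\]
Hence $\|\hat g\|_\infty\ls\|f\|_1$. By density this holds for all $f\in L^1\cap L^2$.

By Duhamel's formula and \eqref{AK}, the Fourier transform of $\varepsilon\int_0^\infty e^{-\varepsilon t}e^{itH_0}e^{-itH}f\,dt$ is
\[
\hat f(\xi)-\hat\vp(\xi)\jp{(H-z)^{-1}f,\vp}=\hat f(\xi)-\hat\vp(\xi)\frac{\jp{R_0(z)f,\vp}}{1+F(z)},\qquad z=|\xi|^{2m}+i\varepsilon.
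\]
As $\varepsilon\downarrow0$, it converges weakly to $\hat g$. It also converges almost everywhere, since Cauchy transforms have boundary values a.e.\ and $1+F^+\ne0$ a.e. The two limits agree, and \eqref{nec} follows.
\end{proof}

When both sides of \eqref{nec} are continuous in $\xi$, we may use it at any given point.

\subsection{Necessity of the decay conditions}\

In the next three examples, all derivatives of $\vp$ satisfy the same decay bound as $\vp$. Let
\[
h(\xi)=\sum_{j\ge3}j^{-1}\big[\eta(2^j(\xi-e_1))+\eta(2^j(\xi+e_1))\big].
\]
This function is supported in $\frac34\le|\xi|\le\frac54$ and tends to $\infty$ at $e_1$.

\smallskip\noindent{\bf Example 1: $\sigma\le\frac n2$ or $\delta\le n$.}
For $n=1$ these ranges are covered by Example 3, so let $n\ge2$. Take $\hat\vp=\varepsilon h$. Then
\[
|\vp(x)|\ls\sum_jj^{-1}2^{-jn}\jp{2^{-j}x}^{-n-2}\ls\jp x^{-n}/\log(2+|x|).
\]
So $\vp\in\cH^s_{n/2}\cap C^s_n$ for all $s\ge0$. By \eqref{Sb}, $F^+$ is bounded, and $|F^+|\le\frac12$ for small $\varepsilon$. Thus \eqref{S} holds. Choose $0\le\hat f\in C_c^\infty(\{|\xi|>1\})$ with $\hat fh\not\equiv0$. Then $|\jp{R_0^+(\la)f,\vp}|\gtrsim1$ near $\la=1$, and \eqref{nec} fails near $e_1$.

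\smallskip\noindent{\bf Example 2: $\sigma\le\frac n2+1$ or $\delta\le n+1$, without (S).}
Let $\hat\psi$ be a positive multiple of $h+h_0$, where $h_0\in C_c^\infty(\{0<|\xi|<\frac12\})$ is real and radial. If $h_0$ is large, we can arrange that $\int(|\xi|^{2m}-1)\hat\psi^2d\xi=-1$. Put $\vp=(H_0-1)\psi$. The $j$th term of $h$ gains a factor $2^{-j}$, so $|\vp|\ls\jp x^{-n-1}/\log(2+|x|)$. Moreover
\[
1+F(z)=(z-1)\int\frac{(|\xi|^{2m}-1)\hat\psi^2}{|\xi|^{2m}-z}\,d\xi .
\]
The numerator is H\"older continuous, since its gradient is $O(\log^2|\xi\mp e_1|)$ near $\pm e_1$. Hence $|1+F^+(\la)|\ls|\la-1|$ near $\la=1$. With $f$ as in Example 1, \eqref{nec} would make $h$ bounded near $e_1$, which is false.

\smallskip\noindent{\bf Example 3: $\sigma<m$ or $\delta<m+\frac n2$.}
Let $\zeta=\zeta_1+\zeta_2$, where $\zeta_1,\zeta_2\ge0$ are nonzero smooth functions supported in $[1,2]$ and $[5,6]$. The function
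\[
Y(\tau)=\int\frac{\mu^{2m-1}\zeta(\mu)^2}{\mu^{2m}-\tau^{2m}}\,d\mu
\]
is strictly increasing on $(2,5)$. Adjust the size of $\zeta_2$ so that $Y(3)<0<Y(4)$. With $a_j=j!$ and $\La_j=e^{-a_j}$, put
\[
\hat\vp(\xi)=|\xi|^{m-n/2}\varrho(|\xi|),\qquad\varrho(\mu)=e^{-\mu^2}+\sum_{j\ge3}a_j\zeta(\mu/\La_j).
\]
The first term contributes $O(\jp x^{-m-n/2})$ to $\vp$. The $j$th term contributes $O(a_j\La_j^{m+n/2}\jp{\La_jx}^{-k})$ for any $k$. So $|\vp|\ls\jp x^{-m-n/2}\log(2+|x|)$. Also $\operatorname{Im}F^+(\la)=C\varrho(\la)^2>0$, and \eqref{S} holds.

For $\tau\in[3,4]$ we have
\[
\operatorname{Re}F^+(\tau\La_j)=|\Sp|a_j^2Y(\tau)+O\Big(a_j+\sum_{i<j}a_i^2\Big)=|\Sp|a_j^2\big(Y(\tau)+o(1)\big).
\]
Here the Gaussian contributes $O(\log(1/\La_j))=O(a_j)$, and the terms with $i>j$ contribute $O(1)$. So $\operatorname{Re}(1+F^+)$ vanishes at some $\la_j\in[3\La_j,4\La_j]$. For $|\xi|=\la_j$ we have $|1+F^+|\sim1$ and $\hat\vp(\xi)\sim\La_j^{m-n/2}$. Take $\hat f=\zeta_2(|\cdot|/\La_j)$. Then $\|f\|_1\sim1$ and $\jp{R_0^+(\la_j)f,\vp}\gtrsim a_j\La_j^{n/2-m}$. Now \eqref{nec} gives $a_j\ls1$, a contradiction.

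\subsection{Necessity of the smoothness conditions}\

In this subsection $\La_j=100^j$, $j\ge1$.

\smallskip\noindent{\bf Example 4: $s<s_*$ and $n\ge2$.}
Let $\zeta$ be the $n$th derivative of a real function in $C_c^\infty((-1,1))$, with $\zeta(0)=1$. Put
\[
\hat\vp=\varepsilon\sum_jj\La_j^{-s_*}h_j,\qquad h_j(\xi)=\eta(\xi-\La_je_1)+\eta(\xi+\La_je_1)+\La_j^{-\frac{n-1}2}\zeta(|\xi|-\La_j).
\]
We have $|\check h_j|\ls_k\jp x^{-k}$ for every $k$, uniformly in $j$. Only the last term needs comment. It contributes a multiple of
\[
\La_j^{-\frac{n-1}2}\int\zeta(\mu-\La_j)\,\mu^{n-1}\Big(\int_\Sp e^{i\mu x\cdot\omega}d\omega\Big)d\mu .
\]
For $|x|\ge1$, insert \eqref{sph} and integrate by parts against $e^{\pm i\mu|x|}$. For $|x|\le1$, move the $n$ derivatives off $\zeta$; this gives the bound $(\La_j^{-1}+|x|)^{(n+1)/2}$.

Since $h_j$ is supported where $|\xi|\sim\La_j$, it follows that $\vp$ belongs to each of the spaces $X$ with $s<s_*$. By \eqref{Sb}, $|\jp{R_0^+(\la)\check h_j,\check h_j}|\ls\La_j^{1-2m}$ for all $\la>0$. So $|F^+|\ls\varepsilon^2\sum j^2\La_j^{(1-n)/2}$, and \eqref{S} holds for small $\varepsilon$.

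Take $\hat f=\theta(|\cdot|/\La_j)$, so that $\|f\|_1\sim1$. Then $\hat\vp(\La_je_1)\gtrsim j\La_j^{-s_*}$ and
\[
\operatorname{Im}\jp{R_0^+(\La_j)f,\vp}=\frac\pi{2m}\La_j^{n-2m}\int_\Sp\hat\vp(\La_j\omega)\,d\omega\gtrsim j\La_j^{s_*}.
\]
Now \eqref{nec} gives $j^2\ls1$, a contradiction.

\smallskip\noindent{\bf Example 5: $s<s_*$ and $n=1$.}
Here $s_*<0$, so only the Sobolev scale is concerned. Let $\zeta(\mu)=\eta(\mu-4)+\eta(\mu+4)$ and
\[
\hat\vp(\xi)=e^{-\xi^2}+\sum_jj\La_j^{m-1/2}\zeta(|\xi|-\La_j).
\]
Then $\vp\in\cH^s_\sigma$ for all $s<s_*$ and all $\sigma$, and \eqref{S} holds because $\hat\vp>0$. For $|\tau|\le1$,
\[
F^+(\La_j+\tau)=\frac{j^2}m\Big(\int\frac{\zeta(\mu)^2}{\mu-\tau}\,d\mu+o(1)\Big).
\]
The integral is odd and strictly increasing in $\tau$. So $\operatorname{Re}(1+F^+)$ vanishes at some $\la_j$ with $|\la_j-\La_j|\le1$. There $|1+F^+|\ls e^{-2\la_j^2}$ and $\hat\vp=e^{-\la_j^2}$. For $\hat f=\eta(\cdot-\La_j-4)$ we have $\|f\|_1\sim1$ and $\jp{R_0^+(\la_j)f,\vp}\gtrsim\La_j^{1/2-m}$. This contradicts \eqref{nec}.

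\smallskip\noindent{\bf Example 6: $X=\cH^s_\sigma$ with $s_*\le s\le\frac n2-2m$.}
In this case $n\ge4m+1$. Let $g\in\cH^{n/2}$ be real, compactly supported and unbounded, and put $\vp=\varepsilon(1-\Delta)^mg\in X$. The function $F^+$ is bounded at infinity by \eqref{Minf}, which used only (i). It is bounded near zero because the spectral density of $\vp$ is H\"older continuous and vanishes at $0$. So \eqref{S} holds for small $\varepsilon$.

Fix $\xi\ne0$ with $\hat\vp(\xi)\ne0$. For $f_1\in\mathcal S$, apply \eqref{nec} to $f=(H_0-|\xi|^{2m})(1-\Delta)^{-m}f_1$. By Lemma \ref{L-mult}, we get $|\jp{f_1,g}|\ls\|f\|_1\ls\|f_1\|_1$. Thus $g$ is bounded, a contradiction. This completes the proof of Theorem \ref{T2}.\qed

\begin{remark}\label{R-disp}
Example 4 still satisfies the $L^1-L^\infty$ estimate. Its low energy part is covered by the proof of Proposition \ref{P-low}, and \eqref{hi} holds with an extra factor $\log^2(2+\La)$. Since $m>1$, the dyadic sum $\sum_{\La\ge\La_0}\La^{n/2}\log^2(2+\La)\,(|t|\La^{2m-1})^{-n/2m}$ is $O(|t|^{-n/2m})$.
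\end{remark}

\section{Proof of Theorem \ref{T3}}\label{s-zero}

Throughout this section $\La$ is small, $\ell=\log(1/\La)$ and $g_\La(x)=g(\La x)$. The hypotheses imply Assumption \ref{A}, and the $\hat\vp_j$ are smooth. Since $H$ has at most $N$ negative eigenvalues, \eqref{AK} gives
\begin{equation}\label{crude}
\|(H+\La^{2m})^{-1}\|_{L^2-L^2}\le\La^{-2m},\qquad|G(-\La^{2m})|\ls\La^{-2m}.
\end{equation}
The next lemma, proved in Appendix \ref{appB}, lets us work at negative energies.

\begin{lemma}\label{L-trans}
The matrices $M^\pm(\la)$ are invertible for small $\la>0$. Let $v,w\in\CC^N$ and $a,b\in\R$. If $|\jp{G(-\La^{2m})v,w}|\ls\La^a\ell^b$ for all small $\La$, then $|\partial_\la^j\jp{G^\pm(\La\la)v,w}|\ls_j\La^a\ell^b$ for all $j\ge0$, $\la\in I$ and small $\La$.
\end{lemma}

In particular, Proposition \ref{P-emb} applies.

\subsection{Zero energy solutions}\

Put $d=2m-n$. Let $p_k(c)$ be the homogeneous term of degree $k$ in the Taylor series of $\widehat{\Phi c}$ at $0$, with $p_k=0$ if $k\notin\N_0$. Let $\ord c\le\infty$ be the least $k$ with $p_k(c)\ne0$. Fix $\epsilon\in(0,1]$ such that $|k-d|\ge\epsilon$ for all $k\in\N_0\setminus\{d\}$. Define
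\begin{gather*}
\cZ=\{c:\ord c\ge d\},\qquad\gamma(c)=(2\pi)^{-n/2}\int_\Sp p_d(c)\,d\omega,\qquad\mathbf q(c,e)=\int_\Sp p_d(c)\overline{p_{2m}(e)}\,d\omega,\\
[c]_\La=|c|+\sum_{k<d}\La^{k-d}|p_k(c)|,\qquad|c|_\La=[c]_\La+\ell|\gamma(c)|,\qquad u_c=(H_0+\La^{2m})^{-1}\Phi c.
\end{gather*}
Taylor's formula gives
\begin{equation}\label{symb}
|\partial^\beta\widehat{\Phi c}(\xi)|\ls[c]_\La(|\xi|+\La)^d|\xi|^{-|\beta|},\qquad0<|\xi|\le2.
\end{equation}
For $c\in\cZ$, we define a regularization of $H_0^{-1}\Phi c$ by
\begin{equation}\label{U}
Uc=H_0^{-1}(1-P_1)\Phi c+(2\pi)^{-n/2}\int\Big(e^{ix\cdot\xi}\eta\,\widehat{\Phi c}-1_{|\xi|<1}\,p_d(c)\Big)\frac{d\xi}{|\xi|^{2m}}.
\end{equation}

\begin{lemma}\label{L-u}
\emph{(i)} $\|u_c\|_\infty\ls|c|_\La$, and $|u_c(x)|\ls[c]_\La|\La x|^{-n}$ for $|\La x|\ge1$.

\emph{(ii)} If $c\in\cZ$, then $|u_c(x)-Uc(x)-\ell\gamma(c)|\ls|c|(\La\jp x)^\epsilon$.

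\emph{(iii)} If $c\perp\cZ$, then $|c|\ls\La^\epsilon[c]_\La$ and $|u_c(x)-u_c(0)|\ls\La^{\epsilon/2}\jp x[c]_\La$.

\emph{(iv)} If $\ord e\ge2m$, then $\jp{u_c,Ue}=\ell\,\mathbf q(c,e)+O([c]_\La|e|)$.
\end{lemma}

\begin{proof}
For $0\le\La\le1$, the kernel of $(1-P_1)(H_0+\La^{2m})^{-1}$ is integrable with all its moments, uniformly in $\La$. It differs by $O(\La^{2m})$ in $L^1$ from its value at $\La=0$. So in (i)--(iii) only $P_1u_c$ needs to be examined.

(i) By \eqref{symb}, the piece of $u_c$ at dyadic frequency $\mu\le2$ is $O([c]_\La\mu^n(\mu+\La)^{-n}\jp{\mu x}^{-n-1})$. Summing gives the second bound. It also shows that the frequencies above $1/\jp x$ contribute $O([c]_\La)$. On the remaining frequencies we may replace $e^{ix\cdot\xi}$ by $1$, with an error of the same size. We are left with $\int\eta(\jp x\xi)\hat u_c\,d\xi$. In this integral the Taylor terms of degree $k<d$ contribute $O(\La^{k-d}|p_k(c)|)$, the term of degree $d$ contributes $O(\ell|\gamma(c)|)$, and the remainder contributes $O(|c|)$.

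(ii) We have
\begin{equation}\label{log}
\int_0^1\frac{\mu^{2m-1}}{\mu^{2m}+\La^{2m}}\,d\mu=\ell+O(\La^{2m}).
\end{equation}
Up to $O(\La^{2m}|c|)$, the difference in (ii) is therefore the integral term of \eqref{U} with an additional factor $-\La^{2m}/(|\xi|^{2m}+\La^{2m})$. The bracket in \eqref{U} is $O(|c|\jp x^\epsilon|\xi|^{d+\epsilon})$, and (ii) follows.

(iii) On $\cZ^\perp$ we have $|c|\ls\sum_{k<d}|p_k(c)|$, which gives the first bound. Hence, for $|\xi|\le2$,
\[
|\hat u_c(\xi)|\ls\La^\epsilon[c]_\La\big((|\xi|+\La)^{-n-\epsilon}+|\xi|^{-n}\big).
\]
Integrate this against $|e^{ix\cdot\xi}-1|\ls\jp x|\xi|^{\epsilon/2}$.

(iv) The function $\widehat{Ue}=|\xi|^{-2m}\widehat{\Phi e}$ is $O(|e|)$. Use Plancherel's theorem, and expand $\widehat{\Phi c}$ on $|\xi|<1$ as in (i). Everything except the term $p_d(c)$ contributes $O([c]_\La|e|)$. That term occurs only if $2m\in\N$. In this case $\widehat{Ue}(\xi)=p_{2m}(e)(\xi/|\xi|)+O(|e||\xi|)$, and we apply \eqref{log}.
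\end{proof}

For $(c,b)\in\cZ\times\CC$, write $\psi=b-Uc=\psi^\sharp+\psi^\flat$ with $\psi^\sharp=-H_0^{-1}(1-P_1)\Phi c$. The function $\psi^\sharp$ is continuous and rapidly decreasing, and it lies in $\cH^{2m}$. The function $\psi^\flat$ is smooth. A dyadic decomposition in frequency gives
\begin{equation}\label{flat}
|\partial^\beta(\psi^\flat-b)|\ls\jp x^{d-k-|\beta|}\qquad\text{if }k\le\ord c\text{ and }k+|\beta|>d.
\end{equation}

\begin{lemma}\label{L-N}
Let $\cL(c,b)=A^{-1}c+\Phi^*(Uc-b)$ on $\cZ\times\CC$. The map $(c,b)\mapsto\psi=b-Uc$ is a bijection from $\ker\cL$ onto $\cN$, and it has the following properties.

\emph{(i)} $\psi=\gamma(c)\log\jp x+O(1)$.

\emph{(ii)} $\psi$ has a finite limit at infinity if and only if $p_d(c)=0$. The limit is then $b$.

\emph{(iii)} $\psi=O(\jp x^{-n})$ if and only if $b=0$ and $\ord c\ge2m$.

\emph{(iv)} If $\psi$ is bounded and $\psi_2=-Ue$ with $\ord e\ge2m$, then $\int_{|x|<1/\La}\psi\overline{\psi_2}\,dx=\ell\,\mathbf q(c,e)+O(1)$.
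\end{lemma}

\begin{proof}
Let $\La\to0$ in the identity $H_0(u_c-\ell\gamma(c))=\Phi c-\La^{2m}u_c$. By Lemma \ref{L-u} we get $H_0Uc=\Phi c$ for $c\in\cZ$. Lemma \ref{L-u}(i),(ii) with $\La=1/|x|$ gives (i). So the map takes $\ker\cL$ into $\cN$. It is injective because $c=A\Phi^*\psi$.

Conversely, let $\psi\in\cN$ and $c=A\Phi^*\psi$. For $\hat g\in C_c^\infty(\R^n\setminus0)$,
\begin{equation}\label{test}
\int\widehat{\Phi c}(\La\xi)\overline{\hat g(\xi)}\,d\xi=\jp{\Phi c,g_\La}=-\La^{2m}\jp{\psi,(H_0g)_\La}.
\end{equation}
The right side is $O(\La^d\ell)$, so $c\in\cZ$. The Fourier transform of $\psi+Uc$ is supported at the origin. Hence $\psi+Uc$ is a polynomial of logarithmic growth, that is, a constant $b$, and $\cL(c,b)=0$.

The ``if'' parts of (ii) and (iii) follow from \eqref{flat}. If $\psi$ has a limit, then the right side of \eqref{test} is $o(\La^d)$, because $\int H_0g=0$. If $\psi=O(\jp x^{-n})$, it is $O(\La^{2m}\ell)$. This gives the converses.

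In (iv) we have $\gamma(c)=0$ and $|Ue|\ls\jp x^{-n}$. So Lemma \ref{L-u}(i),(ii) gives
\[
\jp{u_c,Ue}=\int_{|x|<1/\La}Uc\,\overline{Ue}\,dx+O(1).
\]
Also $\int_{|x|<1/\La}Ue=\int\eta_\La Ue+O(1)=O(1)$, since $\widehat{Ue}$ is bounded. Now use Lemma \ref{L-u}(iv).
\end{proof}

If $\psi\in L^2$ and $H\psi=0$, then $\hat\psi=-|\xi|^{-2m}\widehat{\Phi c}$ with $\ord c>2m-\frac n2>d$. So $\ker H=\cN\cap L^2$, and its elements tend to $0$.

\subsection{The proof that (d) implies (a)}\

\begin{proposition}\label{P-R}
Under \emph{(Z1)--(Z3)}, $|G(-\La^{2m})\Phi^*g_\La|_\La=O(1)$ for every $g\in\mathcal S$.
\end{proposition}

\begin{proof}
Put $c=G(-\La^{2m})\Phi^*g_\La$ and $u=g_\La-u_c$. Then
\begin{equation}\label{ueq}
A^{-1}c=\Phi^*u,\qquad(H+\La^{2m})u=\La^{2m}(H_0g+g)_\La.
\end{equation}
We shall use repeatedly that $\operatorname{dist}(v,\ker L)\ls|Lv|$ for a fixed linear map $L$ on a finite dimensional space.

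\smallskip\noindent{\bf Step 1: Taylor coefficients.}
By \eqref{crude} and \eqref{ueq}, $\|u_c\|_2\ls\La^{-n/2}$. Hence $\widehat{\Phi c}(\La\cdot)$ has norm $O(\La^d)$ in $L^2(|\xi|<1)$. Since $|c|\ls\La^{-2m}$, the Taylor remainder of a sufficiently high order is $O(\La^d)$ as well. Equivalence of norms on polynomials of bounded degree gives
\begin{equation}\label{pk}
|p_k(c)|\ls\La^{d-k},\qquad k\le d.
\end{equation}

\smallskip\noindent{\bf Step 2: Approximation by a bounded solution.}
Put $B=1+\La^{\epsilon/4}|c|$. Write $c=c'+c''$ with $c'\in\cZ$ and $c''\perp\cZ$. By \eqref{pk} and Lemma \ref{L-u}(iii), $|c''|\ls\La^\epsilon$ and $|c''|_\La\ls1$. Let
\[
b=g(0)-u_{c''}(0)-\ell\gamma(c'),\qquad\text{so that}\qquad b+\ell\gamma(c')=O(1).
\]
Inserting Lemma \ref{L-u}(ii),(iii) into the first equation of \eqref{ueq}, we obtain
\[
\cL(c',b)=O\big(\La^{\epsilon/2}(1+|c|)\big)=O(B/\ell).
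\]
So there is $(c_0,b_0)\in\ker\cL$ within distance $O(B/\ell)$ of $(c',b)$. It satisfies
\[
|p_d(c_0)|+|b_0+\ell\gamma(c_0)|\ls B.
\]

By (Z2) and Lemma \ref{L-N}, one of two alternatives holds on $\ker\cL$. Either $\gamma$ vanishes identically there, or $p_d(c)=0$ implies $b=0$. In the second case $|b_0|\ls|p_d(c_0)|$. In both cases $|b_0|+\ell|\gamma(c_0)|\ls B$. After moving $(c_0,b_0)$ by $O(B/\ell)$ within $\ker\cL$, we may therefore assume that $\gamma(c_0)=0$.

Since $|p_d(c_0)|+|b_0|\ls B$, we can write $c_0=e+c_1$, where $(e,0)\in\ker\cL$, $p_d(e)=0$ and $|c_1|\ls B$. By (Z1), $\ord e\ge2m$, and so $Ue\in\ker H$. The function $b_0-Uc_1$ is a bounded element of $\cN$. Hence (Z3) and Lemma \ref{L-N}(iv) give $\mathbf q(c_1,e)=0$. As $c-e=c_1+O(B/\ell)$, we conclude with \eqref{pk} that
\begin{equation}\label{ce}
|c-e|_\La\ls B,\qquad\ell\,|\mathbf q(c-e,e)|\ls B|e|.
\end{equation}

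\smallskip\noindent{\bf Step 3: The eigenfunction component.}
Pair the second equation of \eqref{ueq} with $Ue\in\ker H$. Since $\|\widehat{Ue}\|_\infty\ls|e|$, this gives
\[
\jp{u_c,Ue}=-\jp{(H_0g)_\La,Ue}=O(|e|).
\]
By \eqref{ce} and Lemma \ref{L-u}(iv), $\jp{u_{c-e},Ue}=O(B|e|)$. On the other hand, $e=-A\Phi^*Ue$, so for small $\La$
\[
\jp{u_e,Ue}=\int\frac{|\xi|^{2m}}{|\xi|^{2m}+\La^{2m}}|\widehat{Ue}|^2d\xi\gtrsim\|Ue\|_2^2\gtrsim|e|^2.
\]
Thus $|e|\ls B$, and $|c|_\La\ls B=1+\La^{\epsilon/4}|c|$. The last term can be absorbed.
\end{proof}

Apply the proposition to $g=x^\beta\eta(x)$. Then $\Phi^*g_\La-\La^{|\beta|}\Phi^*x^\beta$ vanishes to infinite order in $\La$. By \eqref{crude}, we get $|G(-\La^{2m})\Phi^*x^\beta|_\La\ls\La^{-|\beta|}$. Up to equivalence, $|\cdot|_\La$ is a sum of moduli of fixed linear functionals with weights of the form $\La^a\ell^b$. So Lemma \ref{L-trans} gives, for $\la\in I$ and all $j$,
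\begin{equation}\label{Gb}
|\partial_\la^jG^\pm(\La\la)\Phi^*x^\beta|_\La\ls\La^{-|\beta|},\qquad|\partial_\la^jG^\pm(\La\la)v|_\La\ls\La^{-4m}|v|\quad(v\in\CC^N).
\end{equation}
The second bound comes from \eqref{crude}.

Fix an integer $J\ge4m$. By Taylor's formula,
\[
\Psi^*\Theta h=(2\pi)^{-n/2}\La^{n/2-m}\int\theta(|\xi|)\hat h(\xi)\Big(\sum_{|\beta|<J}\frac{(i\La\xi)^\beta}{\beta!}\Phi^*x^\beta+\La^Jr_\La(\xi)\Big)d\xi,
\]
where $r_\La$ is bounded in $C^\infty(\{|\xi|\le5\};\CC^N)$. By \eqref{Gb}, $T^\pm(\la)\Theta$ is thus a sum of a fixed number of terms
\[
\jp{\Theta\,\cdot\,,g}\,\La^{n/2-m}\Psi c(\la),\qquad\text{with }\mathbf a(g)\ls1\text{ and }|\partial_\la^jc(\la)|_\La\ls_j1.
\]
Moreover, \eqref{symb}, \eqref{resc} and Lemma \ref{L-u}(i) show that
\[
\mathbf a(\La^{n/2-m}\Psi c)+\mathbf b(\La^{n/2-m}\Psi c)\ls|c|_\La.
\]
Expand $c(\la)$ in an Auerbach basis for the norm $|\cdot|_\La$, that is, a basis of unit vectors whose dual functionals have norm one. Then the hypothesis of Lemma \ref{L-crit} is satisfied. So \eqref{dy} holds for small $\La$, and Proposition \ref{P-emb} completes the proof of (a).

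\subsection{The remaining implications}\

Clearly (a) implies (b). That (b) implies (c) is a standard Phragm\'en--Lindel\"of argument. For $f,g\in L^1\cap L^2$, the function $w^{n/2m}\jp{e^{-wH}P_{ac}f,g}$ is holomorphic for $\operatorname{Re}w>0$, continuous up to the boundary, and of polynomial growth. By (b) it is $O(\|f\|_1\|g\|_1)$ on the imaginary axis, and hence in the whole half plane.

Assume (c). Let $\Pi$ be the orthogonal projection onto $\ker H$; it maps $C_c^\infty$ onto this finite dimensional space. Fix $f\in C_c^\infty$. By (c) and Proposition \ref{P-emb}, the spectral measure of $(1-\Pi)f$ gives mass $O(\min(\mu^n,1))$ to $[-\mu^{2m},\mu^{2m}]$. With $\mathcal D=1+\La^{-2m}H$, a dyadic summation yields
\begin{equation}\label{D}
\|\mathcal D^{-J}(1-\Pi)f\|_2\ls\La^{n/2}\ \ \text{if }4mJ>n,\qquad\|\mathcal D^{-1}(1-\Pi)f\|_2\ls\La^{n/2}\ell^{1/2}\ \ \text{if }n=4m.
\end{equation}

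\smallskip\noindent{\bf Step 1: Eigenfunctions are $O(\jp x^{-n})$.}
Suppose that $\psi=-Ue\in\ker H$ and $k=\ord e<2m$. Fix an integer $J>\frac n{4m}$. The function $|\xi|^{-2m}\overline{p_k(e)}$ is homogeneous of negative degree, so it is not in the span of the functions $\xi^\beta|\xi|^{2mj}$. We can therefore choose $\hat g\in C_c^\infty(\R^n\setminus0)$ with two properties. First, $\int\hat g\,|\xi|^{-2m}\overline{p_k(e)}\,d\xi\ne0$. Second, $g^{(j)}=(1+H_0)^jg$ is $O(|x|^{2m})$ at the origin for $0\le j<J$.

By the second property,
\[
\mathcal Dg^{(j)}_\La-g_\La^{(j+1)}=\La^{-2m}\Phi A\Phi^*g_\La^{(j)}=O(1)\quad\text{in }L^2.
\]
Since $\|\mathcal D^{-1}\|\le1$, we get $g_\La=\mathcal D^{-J}g_\La^{(J)}+O(1)$ in $L^2$. By \eqref{D}, $\jp{g_\La,(1-\Pi)f}=O(1)$. Choosing $f$ with $\Pi f=\psi$, we find $\jp{g_\La,\psi}=O(1)$. But the first property gives $|\jp{g_\La,\psi}|\sim\La^{k-2m}$, a contradiction.

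\smallskip\noindent{\bf Step 2: Truncated solutions.}
Let $n\le4m$, and let $\psi\in\cN$, possibly depending on $\La$. Suppose that for some $a<2m-\frac n2$ and $B>0$,
\[
|\partial^\beta\psi^\flat(x)|\ls_\beta B|\La x|^a|x|^{-|\beta|}\qquad(|x|\ge1/\La).
\]
Put $w=(1-\eta_\La)\psi^\flat$ and $u=\psi-w\in\cH^{2m}$. Then $u=\psi$ for $|x|\le1/\La$, and $Hu=-H_0w-\Phi A\Phi^*w$. The last term is $O(B\La^k)$ for every $k$. The dyadic piece $w_R$ of $w$ at $|x|\sim R\gtrsim1/\La$ satisfies $\|H_0w_R\|_2\ls B(\La R)^aR^{n/2-2m}$. Hence $\|Hu\|_2\ls B\La^{2m-n/2}$. By \eqref{D},
\begin{equation}\label{trunc}
|\jp{u,(1-\Pi)f}|\ls B+\La^{n/2}\|u\|_2,
\end{equation}
with an extra factor $\ell^{1/2}$ if $n=4m$. Note also that if $\psi\in\cN\setminus\ker H$, then some $f\in C_c^\infty$ has $\Pi f=0$ and $\jp{\psi,f}\ne0$.

\smallskip\noindent{\bf Step 3: Verification of (Z1)--(Z3).}
Suppose that $\psi=-Uc\in\cN$ tends to $0$ but is not in $L^2$. By \eqref{flat}, $a=d-\ord c$ lies in $[-\frac n2,0)$, which forces $n\le4m$. Step 2 applies with $B=\La^{-a}$, and $\|u\|_2\ls\ell^{1/2}\La^{-a-n/2}$. Thus $|\jp{\psi,f}|\ls\ell\La^{-a}\to0$ whenever $\Pi f=0$, a contradiction. Together with Step 1, this proves (Z1).

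If $d\notin\N_0$, then $\gamma=0$ and $\mathbf q=0$, so (Z2) and (Z3) follow from Lemma \ref{L-N}. Otherwise $n\le2m$, and we may use Step 2 with $a=1$ and $B=1$.

If (Z2) fails, then $\cN$ contains functions $\psi_1=1+O(\jp x^{-1})$ and $\psi_2=\log\jp x+O(1)$. Take
\[
\psi=\psi_2-\ell\psi_1=\log(\La\jp x)+O(1+\ell\jp x^{-1}).
\]
By \eqref{flat}, Step 2 applies, and $\|u\|_2\ls\La^{-n/2}$. Choose $f$ with $\Pi f=0$ and $\jp{\psi_1,f}\ne0$. Then \eqref{trunc} gives $\ell\ls1$, a contradiction.

Finally, let $\psi_1\in\cN$ be bounded and let $\psi_2\in\cN$ tend to $0$. By (Z1), $\psi_2=\Pi f$ for some $f\in C_c^\infty$. Step 2 applied to $\psi_1$ gives $\jp{u,\psi_2}=\jp{u,f}+O(1)=O(1)$. Since $\psi_2=O(\jp x^{-n})$, we also have $\jp{u,\psi_2}=\int_{|x|<1/\La}\psi_1\overline{\psi_2}\,dx+O(1)$. This proves (Z3) and completes the proof of Theorem \ref{T3}.\qed

\begin{remark}\label{R-Z}
If $n>2m$, then $\gamma$ and $\mathbf q$ vanish by definition. If $m\in\N$ and $n$ is odd, they vanish by parity. In both cases (d) reduces to (Z1). If $m\in\N$ and $n=1$, then $\ord c>d$ means $\ord c\ge2m$, so (Z1) holds as well.

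Now let $m=n=2$ and $\alpha_j=-1$, and let the $|\xi|^{-2}\hat\vp_j$ be orthonormal. Then $\cL=0$ on $\CC^N\times\CC$. If $N=1$ and $\vp_1$ is a multiple of $\Delta e^{-|x|^2}$, only (Z2) fails. If $N=2$, $\hat\vp_1=\xi_1\xi_2h_1(|\xi|^2)$ and $\hat\vp_2=\xi_1\xi_2|\xi|^2h_2(|\xi|^2)$, with $h_j\in C_c^\infty(\R)$ and $h_j(0)\ne0$, only (Z3) fails.
\end{remark}

\section{Proof of Corollary \ref{C}}\label{s-cor}

We follow \cite[Section 6]{CCH}. As a function of $x-y$, the right side of \eqref{PW} has $L^{\tau_m,\infty}$ norm $C|t|^{-\frac n{2m}(1-1/\tau_m)}$. This gives a weak type estimate at $(1,\frac1{\tau_m})$. Strong estimates hold at $(1,0)$ by \eqref{PW} and at $(\frac12,\frac12)$ by unitarity. The Marcinkiewicz and Riesz--Thorin theorems cover the triangle with these vertices, apart from the first vertex. The other triangle follows by duality.\qed

\appendix

\section{Proof of the lemmas in Section \ref{s-pre}}\label{appA}

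\begin{proof}[Proof of Lemma \ref{L-mult}]
A dyadic decomposition shows that $q(D)-q_\infty$ is convolution with some $k\in L^1$ such that $|k(x)|\ls|x|^{-n}$. Both bounds are invariant under $k\mapsto\La^nk(\La\cdot)$. The $L^1$ assertion follows. For $|x|\ge1$, split $\int|k(x-y)|\jp y^{-\nu}dy$ at $|y|=|x|/2$. Use the $L^1$ bound on the outer part, and use the pointwise bound and $\nu<n$ on the inner part. Both parts are $O(|x|^{-\nu})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-res}]
Multiplication by $\zeta(\la/\La)$, for a fixed $\zeta\in C_c^\infty$, is bounded in all the norms concerned, uniformly for $\La\ge\La_0$. So the factor $\la^{1-2m}$ in \eqref{split} may be replaced by $\La^{1-2m}$.

For \eqref{Sx}, by conjugation it suffices to treat the upper sign. With $g=\Theta f$,
\[
(|D|-\la-i0)^{-1}\Theta g(x)=i\int_0^\infty e^{i\la r}\,e^{-ir|D|}\Theta g(x)\,dr.
\]
Recall that
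\begin{equation}\label{sph}
\int_\Sp e^{iz\cdot\omega}d\omega=\sum_\pm e^{\pm i|z|}a_\pm(|z|),\qquad|a_\pm^{(j)}(r)|\ls\jp r^{-\frac{n-1}2-j}.
\end{equation}
By integration by parts, for $r\ge0$ the kernel of $e^{-ir|D|}\Theta$ is $O(\La^n\jp{\La z}^{-\frac{n-1}2}\jp{\La(r-|z|)}^{-k})$ for every $k$. Therefore
\begin{equation}\label{conv}
|e^{-ir|D|}\Theta g(x)|\ls\La^{\frac{n-1}2}\int_0^\infty\La\jp{\La(r-r')}^{-k}h(r')\,dr',\qquad h(r)=r^{\frac{n-1}2}\int_\Sp|g(x+r\omega)|\,d\omega.
\end{equation}
Let $w(r)=(1+|r|+|x|)^{\frac{n-1}2}\jp{r-|x|}^{\nu-\frac{n-1}2}$. For $r>0$,
\[
\int_\Sp\jp{x+r\omega}^{-2\nu}d\omega\ls w(r)^{-2}.
\]
This is immediate unless $n\ge2$ and $r\sim|x|\gtrsim1$. In that case, use $|x+r\omega|\sim|r-|x||+r|\omega+x/|x||$ and $2\nu>n-1$. The Cauchy--Schwarz inequality on $\Sp$ now gives $\|wh\|_{L^2(0,\infty)}\ls\|g\|_{L^2_\nu}$.

Since $w(r)\ls w(r')\jp{r-r'}^\nu$, the convolution in \eqref{conv} preserves this weighted bound. Since $\nu-\frac{n-1}2>\frac12$, the $L^2$ norm with weight $w$ controls both terms of $\|\cdot\|_{(|x|)}$. As $1-2m+\frac{n-1}2=2s_*$, we obtain \eqref{Sx}.

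For \eqref{Sb}, put $F_f(\mu)=\mu^{\frac{n-1}2}\widehat{\Theta f}(\mu\,\cdot)\in L^2(\Sp)$ for $\mu>0$, and $F_f(\mu)=0$ otherwise. After a fixed cutoff away from the origin, this passage to polar coordinates is bounded from $\cH^k(\R^n)$ to $\cH^k(\R;L^2(\Sp))$ for integers $k\ge0$. By interpolation, $\|F_f\|_{\cH^{\nu'}}\ls\|\Theta f\|_{L^2_{\nu'}}$. The function to be estimated is the boundary value of the Cauchy integral of $\jp{F_f(\mu),F_g(\mu)}_{L^2(\Sp)}$. So \eqref{Sb} follows from the product estimate in $\cH^{\nu'}(\R)$ and the boundedness of the Hilbert transform.

Finally, $Q(\la)=q(\la/\La,D/\La)(H_0+\La^{2m})^{-1}$, where
\[
q(\la,\xi)=(|\xi|^{2m}+1)\Big(\frac1{|\xi|^{2m}-\la^{2m}}-\frac{\theta(|\xi|)^2}{2m\la^{2m-1}(|\xi|-\la)}\Big).
\]
Each $\partial_\la^jq$ satisfies the hypothesis of Lemma \ref{L-mult}, uniformly for $\la\in[\frac14,4]$. Hence
\[
|\partial_\la^jQ(\la)f(x)|\ls\La^{-j}\jp x^{-\nu}\|(H_0+\La^{2m})^{-1}f\|_{L^\infty_\nu}.
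\]
The interval has length $O(\La)$, and $\|\cdot\|_{(\rho)}\ls\jp\rho^\nu\|\cdot\|_{\cH^\nu}$. This proves \eqref{Qx}. The same argument with Plancherel's theorem proves \eqref{Qb}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-osc}]
The integral equals $\La^{2m-1}\int k(r)\tilde h(r)\,dr$, where
\[
k(r)=\int_0^\infty e^{-it\la^{2m}+i\la r}\chi(\la/\La)(\la/\La)^{2m-1}d\la .
\]
Put $\tau=|t|\La^{2m-1}$ and $L=1+\tau+|\rho|$. If $|r|\sim\tau$, van der Corput's lemma gives $|k(r)|\ls\La^{1/2}\tau^{-1/2}$. Otherwise, integration by parts gives $|k(r)|\ls\La(\La(\tau+|r|))^{-n/2}$. In both cases,
\[
|k(r)|\ls\La^{1/2}L^{-n/2}\jp r^{\frac{n-1}2}\qquad\text{when }\tau+|r|\ge L/4.
\]
This region is controlled by the first term of $\|h\|_{(\rho)}$. On its complement, $1+|r-\rho|\ge L/2$. There we use the Cauchy--Schwarz inequality, the bound $\|k\|_2\ls\La^{1/2}$ and the second term of $\|h\|_{(\rho)}$. The result is $O(\La^{1/2}L^{-\nu}\|h\|_{(\rho)})$, and $\nu>\frac n2$.
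\end{proof}

\section{Proof of Lemma \ref{L-trans}}\label{appB}

Consider the three rays $z=Ee^{i\vartheta}$, $\vartheta\in\{0,\pi,2\pi\}$, with $\log z=\log E+i\vartheta$. They represent $E+i0$, $-E$ and $E-i0$. Let $\mathcal P$ be the algebra of functions on these rays that have an asymptotic expansion $\sum_az^a\pi_a(\log z)$ as $E\to0$. Here the $\pi_a$ are polynomials and the real exponents $a$ increase to infinity. We require the expansion to be the same on all three rays and to admit termwise differentiation in $E$ to any order.

The entries of $M$ belong to $\mathcal P$. Indeed, $\jp{R_0(z)\vp_j,\vp_i}=\int_0^\infty h(\tau)(\tau-z)^{-1}d\tau$, where $h\in L^1$ is smooth on $(0,\infty)$. At zero, $h$ has a differentiable expansion in the powers $\tau^a$ with $a=\frac{n+k}{2m}-1$, $k\in\N_0$. Comparing jumps across the positive axis, we see that $\int_0^1\tau^a(\tau-z)^{-1}d\tau$ differs from a function holomorphic at $0$ by a multiple of $z^a$ if $a\notin\N_0$, and of $z^a\log z$ if $a\in\N_0$.

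Given $k$, subtract enough of the terms $\tau^a1_{(0,1)}$ from $h$. The remaining density, extended by zero, is then $C^{k+1}$ near the origin. Its Cauchy integral is $C^k$ up to the real axis from both sides. By the Cauchy--Riemann equations, its two Taylor polynomials at $0$ are polynomials in $z$. They coincide, because the boundary values agree on the negative axis. This proves that the entries lie in $\mathcal P$.

By Cramer's rule, $\jp{Gv,w}=F_1/F_2$ with $F_1\in\mathcal P$ and $F_2=\det M\in\mathcal P$. By \eqref{crude}, $|F_2(-E)|\gtrsim E^N$, so the expansion of $F_2$ is not zero. An element $F\in\mathcal P$ with leading term $Cz^a(\log z)^b$, $C\ne0$, satisfies
\[
|F|\sim E^a|\log E|^b,\qquad|(E\partial_E)^jF|\ls_jE^a|\log E|^b
\]
on all three rays, for small $E$. In particular, $M^\pm(\la)$ is invertible for small $\la$. If the expansion of $F_1$ is not zero, then on each ray $|(E\partial_E)^j(F_1/F_2)|\ls|(F_1/F_2)(-E)|$, which proves the lemma. If it is zero, then $F_1/F_2$ and all its derivatives vanish to infinite order.\qed

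\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 2 (1975) 151--218.

\bibitem{BG} M. Beceanu, M. Goldberg, Schr\"odinger dispersive estimates for a scaling-critical class of potentials. \textit{Comm. Math. Phys.} 314 (2012) 471--481.

\bibitem{CCH} X. Chen, H. Cheng, S. Huang, Pointwise estimates for the fundamental solutions of higher order Schr\"odinger equations with finite rank perturbations. arXiv:2501.02562.

\bibitem{CHHZ} H. Cheng, S. Huang, T. Huang, Q. Zheng, Pointwise estimates for the fundamental solutions of higher order Schr\"odinger equations in low odd dimensions. arXiv:2401.04969.

\bibitem{CHSW} H. Cheng, S. Huang, A. Soffer, Z. Wu, The $L^p$ boundedness of wave operators for the Laplace operator with finite rank perturbations. arXiv:2508.05533.

\bibitem{CHZ} H. Cheng, S. Huang, Q. Zheng, Dispersive estimates for the Schr\"odinger equation with finite rank perturbations. \textit{Adv. Math.} 426 (2023) 109105.

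\bibitem{ET} D. E. Edmunds, H. Triebel, Function Spaces, Entropy Numbers, Differential Operators. Cambridge University Press, 1996.

\bibitem{EGG} M. B. Erdo\u{g}an, M. Goldberg, W. R. Green, Counterexamples to $L^p$ boundedness of wave operators for classical and higher order Schr\"odinger operators. \textit{J. Funct. Anal.} 285 (2023) 110008.

\bibitem{Go} M. Goldberg, A dispersive bound for three-dimensional Schr\"odinger operators with zero energy eigenvalues. arXiv:0809.3631.

\bibitem{GG} M. Goldberg, W. R. Green, Dispersive estimates for higher dimensional Schr\"odinger operators with threshold eigenvalues I, II. \textit{J. Funct. Anal.} 269 (2015) 633--682; \textit{J. Spectr. Theory} 7 (2017) 33--86.

\bibitem{GV} M. Goldberg, M. Visan, A counterexample to dispersive estimates for Schr\"odinger operators in higher dimensions. \textit{Comm. Math. Phys.} 266 (2006) 211--238.

\bibitem{Mi} A. Miyachi, On some singular Fourier multipliers. \textit{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 28 (1981) 267--315.

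\bibitem{NS} F. Nier, A. Soffer, Dispersion and Strichartz estimates for some finite rank perturbations of the Laplace operator. \textit{J. Funct. Anal.} 198 (2003) 511--535.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics III: Scattering Theory. Academic Press, 1979.

\bibitem{WY} Z. Wan, X. Yao, Time-decay estimates for two-dimensional fourth-order Schr\"odinger operators with threshold singularities. arXiv:2608.18916.

\end{thebibliography}
\end{document}
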